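\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\catC}{\mathbf{C}}
\newcommand{\catW}{\mathbf{W}}
\newcommand{\catQ}{\mathbf{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pproj}{\mathord{\vartriangleright}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gX}{\mathsf{X}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\gC}{\mathsf{C}}

\title{A Complete Axiomatisation of\\ Quantum Computation with Loops}
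\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain from effectus theory a finite and complete axiomatisation of quantum programs with measurement and unbounded loops. It consists of the axioms of a cancellative monoidal effectus in partial form, standard laws of iteration, and thirteen equations describing a \emph{qubit}. Two Clifford+$T$ programs are provably equal precisely when they denote the same quantum operation. The initial model consists of the operations with coordinates in $\mathbb{Q}(\sqrt2)$ that remain operations when $\sqrt2$ is replaced by $-\sqrt2$. With one more rule, completeness extends to programs that call unknown procedures on a register given by an arbitrary $W^*$-algebra. Equivalence is decidable for any number of such registers. Finally, over real scalars the thirteen equations determine all quantum operations on qubits.
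\end{abstract}

%=====================
\section{Introduction}
%=====================

An \emph{effectus}~\cite{Jacobs} is a category in which states, predicates and probabilistic branching all arise from coproducts and a final object. Its arrows are total computations. Cho~\cite{Cho15} proved that effectuses are equivalent to \emph{FinPACs with effects}, whose arrows are partial computations and can be added. An important reason to pass to partial computation is that it has room for loops. In the leading example, $W^*$-algebras with normal completely positive subunital maps, loops are infinite sums, and this gives a semantics~\cite{Cho14} for Selinger's quantum flow charts~\cite{Selinger}.

It is natural to ask how much of quantum computation these axioms capture: can every true equation between quantum programs be proved from them? For classical and probabilistic iteration, the corresponding completeness theorems are due to Kozen~\cite{Kozen} and to R\'o\.zowski and Silva~\cite{RS}. In the quantum case, the complete theories that we know either have no loops or leave the gates uninterpreted. Staton~\cite{Staton} axiomatised loop-free programs, taking the identities between unitary matrices as given; see also~\cite{HS}. The complete calculi for circuits and diagrams~\cite{JPV,CJPV,CHMPV} are loop-free as well. Peng, Ying and Wu~\cite{PYW} proved non-idempotent Kleene algebra complete for expressions in uninterpreted operations, where facts about particular gates must be supplied as hypotheses. Many sound laws for loops are collected in~\cite{YZB}.

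We answer the question for programs with loops, measurement, allocation and discarding of qubits, and the approximately universal gate set Clifford+$T$. Our results are the following.
\begin{itemize}
\item
The axioms of a cancellative monoidal effectus with iteration, together with thirteen equations for a qubit (Definition~\ref{def:qubit}), are \emph{complete}:
\[
P=P'\ \text{is derivable}
\quad\Longleftrightarrow\quad
P\ \text{and}\ P'\ \text{denote the same quantum operation.}
\]
The axioms mention no real or complex numbers, no matrices and no infinite sums (Theorem~\ref{thm:complete}).
\item
We identify the initial model. An operation is denoted exactly by a program if and only if its coordinates lie in $\mathbb{Q}(\sqrt2)$ and its Galois conjugate is also an operation (Theorem~\ref{thm:initial}).
\item
Programs may also call unknown procedures, which act jointly on qubits and on registers of unknown type. For one register, a single additional rule proves every law that is valid in all $W^*$-algebras. For any number of registers, validity is decidable (Theorem~\ref{thm:schemes}). In contrast, equivalence of classical program schemes, in which values can be copied and tests have no side effects, is undecidable~\cite{LPP}.
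\end{itemize}
We also show that, over real scalars, the thirteen equations leave no freedom: the arrows between systems of qubits must be exactly the quantum operations (Theorem~\ref{thm:rigid}). The reconstruction in~\cite{WW} imposes structural axioms on every object, whereas ours imposes equations on one.

The proofs rest on the partially additive structure found in~\cite{Cho15}. Because sums are cancellative, arrows can be subtracted formally. One of the qubit equations then splits a qubit into four copies of the unit object, so that every program acquires a matrix. This splitting is an abstract form of the wire cutting used in circuit simulation~\cite{PHOW}.

Section~\ref{sec:prelim} fixes the categorical setting, and \S\ref{sec:qubit} introduces qubits and programs. In \S\ref{sec:definable} we construct programs for given operations, and in \S\ref{sec:complete} we prove completeness. Unknown procedures are treated in \S\ref{sec:schemes} and real scalars in \S\ref{sec:real}.

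%======================
\section{Preliminaries}
\label{sec:prelim}
%======================

\subsection{Monoidal effectuses in partial form}

A \emph{partial commutative monoid (PCM)} has a zero and a partial sum $\ovee$ that is commutative and associative. We write $x\perp y$ when $x\ovee y$ exists. An \emph{effect algebra} is a PCM with an element $1$ such that each $x$ has a unique $x^\bot$ with $x\ovee x^\bot=1$, and such that $x\perp1$ only for $x=0$.

Composition is written by juxtaposition. A \emph{FinPAC with effects}~\cite{Cho15} is a PCM-enriched category $\catC$ with finite coproducts and an object $I$, subject to three conditions. Here $\pproj_1=[\id,0]$ and $\pproj_2=[0,\id]$.
\begin{itemize}
\item $\pproj_1b\perp\pproj_2b$ for all $b\colon X\to Y+Y$, and $f\perp g$ implies $\kappa_1f\perp\kappa_2g$.
\item Each $\catC(X,I)$ is an effect algebra, with top $1_X$.
\item For $f,g\colon X\to Y$, if $1_Yf=0$ then $f=0$, and if $1_Yf\perp1_Yg$ then $f\perp g$.
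\end{itemize}
Arrows $X\to I$ are \emph{predicates}, arrows $I\to I$ are \emph{scalars}, and $f$ is \emph{total} if $1_Yf=1_X$. We use the following facts from~\cite[\S4]{Cho15}. One has $1_I=\id_I$. Finitely many parallel arrows $f_i$ are summable if and only if the predicates $1_Yf_i$ are. Arrows $f\colon X\to Y_1+Y_2$ correspond to pairs of \emph{components} $f_i=\pproj_if$ with $1f_1\perp1f_2$, via $f=\kappa_1f_1\ovee\kappa_2f_2$. We write $f=(f_1,f_2)$.

\begin{definition}[cf.~\cite{CJWW}]
In this paper a \emph{monoidal effectus} is a FinPAC with effects that carries a symmetric monoidal structure $(\otimes,I)$ and satisfies the following.
\begin{itemize}
\item The tensor is additive in each argument, distributes over finite coproducts, and satisfies $1_X\otimes1_Y=1_{X\otimes Y}$.
\item Sums are cancellative: $f\ovee h=g\ovee h$ implies $f=g$.
\end{itemize}
\end{definition}

We suppress unit, associativity and distributivity isomorphisms. Scalars commute with each other and act on arrows by $r\cdot f=r\otimes f$.

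\subsection{Iteration}

Let $\Tr$ be a trace~\cite{JSV} for the monoidal structure $(+,0)$. It sends $k\colon X+U\to Y+U$ to $\Tr^U(k)\colon X\to Y$. For $f=(e,g)\colon X\to Y+X$ put $f^\dagger=\Tr^X(f\nabla)$, where $\nabla=[\id,\id]$. This is the loop that exits through $e$ and repeats through $g$. The trace axioms imply
\begin{equation}
\label{eq:unfold}
f^\dagger=[\id,f^\dagger]f=e\ovee f^\dagger g,
\qquad
\Tr^U(k)=[\id,(k\kappa_2)^\dagger]\,k\kappa_1 ,
\end{equation}
by the correspondence between traces and fixed point operators; see~\cite{Hasegawa} for the dual statement.

\begin{definition}
\label{def:iteration}
An \emph{iteration} on a monoidal effectus is a trace for $(+,0)$ such that:
\begin{itemize}
\item[(I1)] $Z\otimes\Tr^U(k)=\Tr^{Z\otimes U}(Z\otimes k)$;
\item[(I2)] for $f=(e,g)\colon X\to Y+X$ and $u\colon Z\to X$, if $eu=0$ and $gu=u$, then $f^\dagger u=0$.
\end{itemize}
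\end{definition}

Rule (I2) says that a loop diverges on an invariant input that never exits. It is a special case of the usual uniformity rule for iteration~\cite{BE}.

\begin{example}
Let $\catW$ be the opposite of the category of $W^*$-algebras and normal completely positive (CP) subunital maps, with the spatial tensor product. It is a monoidal effectus with iteration, where $f^\dagger=\sum_n eg^n$ converges pointwise~\cite{Cho14,CJWW}. We read its arrows as maps between preduals. Between finite-dimensional algebras they are then the \emph{quantum operations}, that is, the CP maps that do not increase the trace.
\end{example}

These definitions, and the one in \S\ref{sec:qubit}, amount to finitely many Horn clauses about partial operations. By the completeness of partial Horn logic~\cite{PV}, an equation is derivable from them if and only if it holds in all their models. We can therefore argue with models throughout.

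\subsection{Signed arrows}

Cancellation allows us to adjoin differences of arrows. The construction is a routine totalisation (cf.~\cite{JM}), and is carried out in Appendix~\ref{app:signed}.

\begin{lemma}
\label{lem:signed}
Let $\catC$ be a monoidal effectus with a scalar $\frac12$ such that $\frac12\ovee\frac12=1$.
\begin{enumerate}
\item
$\catC$ is a monoidal subcategory of an additive symmetric monoidal category $\catC^\pm$ with the same objects. Addition in $\catC^\pm$ extends $\ovee$, and the coproducts of $\catC$ are biproducts in $\catC^\pm$. Every arrow of $\catC^\pm$ has the form $2^k(f-g)$ with $f,g$ in $\catC$.
\item
Call an arrow of $\catC^\pm$ \emph{positive} if it has the form $2^kf$ with $f$ in $\catC$. A positive $x\colon X\to Y$ lies in $\catC$ if and only if $1_X-1_Yx$ is positive.
\end{enumerate}
\end{lemma}

We call the arrows of $\catC^\pm$ \emph{signed arrows}. They are linear over the commutative ring $\Lambda=\catC^\pm(I,I)$.

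%==============================
\section{Qubits and programs}
\label{sec:qubit}
%==============================

\begin{definition}
\label{def:qubit}
A \emph{qubit} in a monoidal effectus is an object $Q$ with total arrows
\[
\nu\colon I\to Q,\qquad \mu\colon Q\to I+I,\qquad
\gH,\gT\colon Q\to Q,\qquad \gC\colon Q\otimes Q\to Q\otimes Q
\]
that satisfy the equations below. We abbreviate $\gS=\gT^2$, $\gZ=\gS^2$ and $\gX=\gH\gZ\gH$, and write $\sigma$ for the symmetry of $Q\otimes Q$.
\begin{gather}
\gH^2=\id,\qquad \gT^8=\id,\qquad (\gH\gS)^3=\id,\qquad (\gX\gT)^2=\id
\tag{Q1}\\
\gT\nu=\nu,\qquad \mu\nu=\kappa_1,\qquad \mu\gX=[\kappa_2,\kappa_1]\mu
\tag{Q2}\\
[\nu,\gX\nu]\,\mu=[\id,\gZ]\,(\mu\gH\nu\otimes\id)
\tag{Q3}\\
\begin{gathered}
\gC\sigma=\sigma\gC,\qquad
\gC(\gS\otimes\id)=(\gS\otimes\id)\gC,\qquad
\gC(\gX\otimes\id)=(\gX\otimes\gZ)\gC,\\
\gC(\nu\otimes\id)=\nu\otimes\id,\qquad
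(\gC(\gH\otimes\gH))^3=\sigma
\end{gathered}
\tag{Q4}
\end{gather}
A \emph{model} is a monoidal effectus with an iteration and a qubit.
\end{definition}

Equation (Q3) says that measuring a qubit and forgetting the outcome has the same effect as applying $\gZ$ after a coin toss.

\begin{example}
\label{ex:standard}
The \emph{standard qubit} in $\catW$ is the algebra of $2\times2$ matrices. Here $\nu$ prepares $|0\rangle$ and $\mu$ measures in the computational basis. The arrows $\gH,\gT,\gC$ are $\Ad\,U\colon\rho\mapsto U\rho U^*$ for the Hadamard, $T$ and controlled-$Z$ gates. The equations are familiar circuit identities.

In any qubit, replacing $\gT$ by $\gT^5$ leaves $\gS$ unchanged and preserves the equations. We write $\catW^\bullet$ for the model obtained from the standard one in this way.
\end{example}

The equations determine the generators completely. In the standard model we use the coordinates $\omega_j=\frac12\sigma_j$ and $p_j=\mathrm{tr}(\sigma_j\,-)$, where $\sigma_1,\sigma_x,\sigma_y,\sigma_z$ are the identity and the Pauli matrices.

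\begin{proposition}
\label{prop:coordinates}
Let $Q$ be a qubit in a monoidal effectus. There is a scalar $\frac12$ with $\frac12\ovee\frac12=1$. There are signed arrows $\omega_j\colon I\to Q$ and $p_j\colon Q\to I$, for $j\in\{1,x,y,z\}$, with
\[
p_j\omega_l=\delta_{jl},\qquad \textstyle\sum_j\omega_jp_j=\id_Q,\qquad p_1=1_Q .
\]
There is also $\theta\in\Lambda$ with $\theta^2=2$ such that, in these coordinates, $\nu,\mu,\gH,\gT,\gC$ have their standard matrices with $\theta$ in place of $\sqrt2$.
\end{proposition}

\begin{proof}
By (Q1) we have $\gX^2=\gZ^2=\id$ and $\gX\gT\gX=\gT^{-1}$. Hence $\gX$ and $\gZ$ commute, and $\gS\gX\gS^{-1}=\gZ\gX$. Conjugation by $\gH$ exchanges $\gX$ and $\gZ$. Write $\mu=(\mu_0,\mu_1)$, $\nu_0=\nu$ and $\nu_1=\gX\nu$. By (Q2), $\mu_i\nu_j=\delta_{ij}$, and $\gT$ fixes $\nu_0$ and $\nu_1$. Moreover
\[
\mu_0\gH\nu=\mu_0\gH\gZ\nu=\mu_0\gX\gH\nu=\mu_1\gH\nu .
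\]
These two equal scalars sum to $1$, so they provide $\frac12$. From now on we work in $\catC^\pm$.

\textbf{Coordinates.} The idempotents
\[
\begin{aligned}
E_1&=\tfrac14(1+\gX)(1+\gZ), & E_z&=\tfrac14(1-\gX)(1+\gZ),\\
E_x&=\tfrac14(1+\gX)(1-\gZ), & E_y&=\tfrac14(1-\gX)(1-\gZ)
\end{aligned}
\]
are mutually orthogonal and sum to $\id_Q$. Put
\[
\omega_1=\tfrac12(\nu_0+\nu_1),\quad \omega_z=\tfrac12(\nu_0-\nu_1),\quad
p_1=\mu_0+\mu_1,\quad p_z=\mu_0-\mu_1 .
\]
Then (Q3) reads $\omega_1p_1+\omega_zp_z=\frac12(1+\gZ)$. Multiplying on the left by $\frac12(1\pm\gX)$ gives $E_1=\omega_1p_1$ and $E_z=\omega_zp_z$. Next put
\[
\omega_x=\gH\omega_z,\quad p_x=p_z\gH,\quad \omega_y=\gS\omega_x,\quad p_y=p_x\gS^{-1}.
\]
Since $\gH E_z\gH=E_x$ and $\gS E_x\gS^{-1}=E_y$, we have $E_j=\omega_jp_j$ and $p_j\omega_j=1$ for all $j$. For $j\ne l$ it follows that $p_j\omega_l=p_jE_jE_l\omega_l=0$. Note that $\nu=\omega_1+\omega_z$ and $\mu_i=\frac12(p_1+(-1)^ip_z)$.

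\textbf{The gate $\gH$.} The arrow $\gS$ fixes $\omega_1$ and $\omega_z$. On the span of $\omega_x,\omega_y$ it acts as the map $J$ with $J\omega_x=\omega_y$ and $J\omega_y=\gZ\omega_x=-\omega_x$. The arrow $\gH$ exchanges $\omega_x$ and $\omega_z$, and commutes with $E_1$ and $E_y$. Thus $\gH\omega_1=\omega_1p_1\gH\omega_1=\omega_1$ by totality, and $\gH\omega_y=\varepsilon\omega_y$ for some $\varepsilon\in\Lambda$. Now $\gH\gS$ maps
\[
\omega_z\mapsto\omega_x\mapsto\varepsilon\omega_y\mapsto-\varepsilon\omega_z ,
\]
so $\varepsilon=-1$ by (Q1).

\textbf{The gate $\gT$.} It fixes $\omega_1$ and $\omega_z$. As it commutes with $\gZ$ and $\gS$, it acts on the span of $\omega_x,\omega_y$ as $a+bJ$ with $a,b\in\Lambda$. From $\gT^2=\gS$ we get $a^2=b^2$ and $2ab=1$. From $\gX J\gX=-J$ and $(\gX\gT)^2=\id$ we get $a^2+b^2=1$. Hence $2a^2=1$ and $b=2a^2b=a$. Put $\theta=2a$.

\textbf{The gate $\gC$.} By (Q4), $\gC(\nu_i\otimes\id)=\nu_i\otimes\gZ^i$ and $\gC(\id\otimes\nu_i)=\gZ^i\otimes\nu_i$. This determines $\gC$ on $\omega_j\otimes\omega_l$ unless $j,l\in\{x,y\}$. The four remaining vectors span the summand on which $\gZ\otimes\id=\id\otimes\gZ=-1$, and $\gC$ preserves that summand. It is a free module over $\Lambda[J_1,J_2]$ with generator $\omega_x\otimes\omega_x$, where $J_1=J\otimes\id$ and $J_2=\id\otimes J$. Since $\gC$ commutes with $J_1$ and $J_2$, it acts there as
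\[
\alpha+\beta J_1+\gamma J_2+\delta J_1J_2
\qquad(\alpha,\beta,\gamma,\delta\in\Lambda).
\]
Conjugation by $\gX\otimes\id$ negates $J_1$ and fixes $J_2$. By (Q4) it also negates $\gC$ on this summand. So $\alpha=\gamma=0$, and $\beta=\gamma$ because $\gC$ commutes with $\sigma$. Finally $\gC(\gH\otimes\gH)$ maps
\[
\omega_y\otimes\omega_1\ \mapsto\ -\omega_y\otimes\omega_z\ \mapsto\
-\delta\,\omega_x\otimes\omega_y\ \mapsto\ \delta\,\omega_1\otimes\omega_y ,
\]
so $\delta=1$ by the last equation of (Q4).

All entries have been computed as polynomials in $\frac12$ and $\theta$ that do not depend on $\catC$. Taking $\catC=\catW$ shows that they are the standard ones.
\end{proof}

Loops supply division by integers. Let $K=\mathbb{Q}(\sqrt2)$.

\begin{lemma}
In a model, $\Lambda$ is a $K$-algebra with $\sqrt2$ acting as $\theta$.
\end{lemma}

\begin{proof}
Let $1\le n\le2^k$. The scalars $e=2^{-k}$ and $g=(n2^{-k})^\bot$ are summable. By~\eqref{eq:unfold}, $r=(e,g)^\dagger$ satisfies $r=2^{-k}+r(1-n2^{-k})$, whence $nr=1$.
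\end{proof}

\begin{definition}
\emph{Types} are built from $0$, $I$ and $Q$ by $+$ and $\otimes$. \emph{Programs} are typed terms built by composition, $\otimes$, cotupling and $\Tr$ from the following constants: $\nu,\mu,\gH,\gT,\gC$, identities, coprojections, zero arrows, the predicates $1_A$, and the monoidal and distributivity isomorphisms. A program is \emph{loop-free} if it contains no $\Tr$. We write $\sem P$ for the value of $P$ in the standard model.
\end{definition}

These are the quantum flow charts of~\cite{Selinger} over Clifford+$T$. They include while-programs on finitely many bits and qubits, and $1_A$ is discarding.

Every type has a basis in $\catC^\pm$, obtained from the $\omega_j$ by disjoint unions and products. Signed arrows between types are thus matrices over $\Lambda$. When $\Lambda$ is a $K$-algebra, a matrix $M$ over $K$ defines a signed arrow $F(M)$, and $F$ preserves sums, composition, tensors and cotuples. In $\catW$ we identify real matrices with the corresponding Hermitian-preserving maps. By Proposition~\ref{prop:coordinates} and induction we obtain:

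\begin{corollary}
\label{cor:loopfree}
If $P$ is loop-free, then $\sem P$ is a matrix over $K$. In any monoidal effectus with a qubit for which $\Lambda$ is a $K$-algebra via $\theta$, the value of $P$ is $F\sem P$.\qed
\end{corollary}

%=======================================
\section{Programmable operations}
\label{sec:definable}
%=======================================

Let $L=K(i)=\mathbb{Q}(\zeta)$, where $\zeta=e^{i\pi/4}$. Write $(-)^\bullet$ for the automorphism of $L$ that fixes $i$ and negates $\sqrt2$. It commutes with complex conjugation. In the model $\catW^\bullet$ we have $\theta=-\sqrt2$, so that $F(M)=M^\bullet$ there.

\begin{definition}
A matrix $M\colon A\to B$ over $K$ is \emph{totally positive} if $M$ and $M^\bullet$ are both CP. It is \emph{admissible} if $M$ and $M^\bullet$ are both quantum operations.
\end{definition}

We show that every admissible matrix is denoted by a program. Two elementary remarks reduce this to systems of qubits. First, each type is isomorphic, by loop-free programs, to a sum of tensor powers of $Q$. Second, each type $B$ has loop-free programs
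\[
\mathsf{enc}\colon B\to Q^{\otimes k},\qquad \mathsf{dec}\colon Q^{\otimes k}\to B,
\]
such that $\sem{\mathsf{enc}}$ is total and $\sem{\mathsf{dec}}\sem{\mathsf{enc}}=\id$. The first writes the index of the summand into fresh qubits and pads with further ones. The second measures the index and discards the padding.

We also use the theorem of Giles and Selinger~\cite{GS}. It states that a unitary on $n$ qubits with entries in $\mathbb{Z}[1/\sqrt2,i]$ is implemented exactly by a Clifford+$T$ circuit, with at most one ancilla that starts and ends in $|0\rangle$. So $\Ad\,U$ is denoted by a loop-free program for every such unitary $U$.

\begin{lemma}
\label{lem:kraus}
A totally positive $M\colon Q^{\otimes n}\to Q^{\otimes k}$ is $\Ad\,V$ followed by discarding some qubits, for a matrix $V$ over $L$.
\end{lemma}

\begin{proof}
The Choi matrix $\Gamma$ of $M$ is Hermitian over $L$, and $\Gamma^\bullet$ is the Choi matrix of $M^\bullet$. Diagonalising over $L$ gives $\Gamma=\sum_jd_jw_jw_j^*$ with $d_j\in K$ and linearly independent $w_j$. Since $\Gamma$ and $\Gamma^\bullet$ are positive semidefinite, $d_j$ is nonnegative in both orderings of $K$. By Artin's theorem it is a sum of squares in $K$. Hence $M$ has Kraus operators over $L$. Add zeros until their number is a power of two, and stack them to form $V$.
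\end{proof}

The next lemma uses a linear combination of unitaries, as in~\cite{CW}.

\begin{lemma}
\label{lem:corner}
Let $V$ be a $2^k\times2^n$ matrix over $L$. There are a unitary $U$ over $\mathbb{Z}[1/\sqrt2,i]$ and a rational $0<\lambda<1$ with $\iota'^*U\iota=\lambda V$, where the isometries $\iota,\iota'$ adjoin qubits in state $|0\rangle$.
\end{lemma}

\begin{proof}
After padding with zeros we may assume that $V$ is square. Tensor products of Pauli matrices form a basis over $L$, and $L$ is spanned over $\mathbb{Q}$ by the powers of $\zeta$. So for some positive integer $d$ we have $dV=\sum_lU_l$, where each $U_l$ is a power of $\zeta$ times such a tensor product. By doubling $d$ and adding cancelling pairs, we arrange that the number of terms is $2^j>d$. Let $U$ be $\bigoplus_lU_l$, conjugated by Hadamard gates on the $j$ qubits that hold the index $l$. Its upper left block is $2^{-j}dV$.
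\end{proof}

\begin{corollary}
\label{cor:scaled}
If $M\colon A\to B$ is totally positive, then $rM$ is denoted by a loop-free program for some rational $r>0$.
\end{corollary}

\begin{proof}
Apply the two lemmas to $\sem{\mathsf{enc}_B}\,M\,\sem{\mathsf{dec}_A}$. Prepare the ancillas, run $U$, measure the qubits adjoined by $\iota'$, and continue with a zero arrow unless all outcomes are $0$. This denotes $\lambda^2\Ad\,V$. Now discard, and compose with $\mathsf{enc}_A$ and $\mathsf{dec}_B$.
\end{proof}

A loop removes the factor $r$. One cannot simply restart after a failure, since the input cannot be copied. Instead we use the alternating measurements of Marriott and Watrous~\cite{MW}. Related repeat-until-success circuits for unitaries on one qubit appear in~\cite{PS,BRS}.

\begin{proposition}
\label{prop:definable}
Every admissible matrix is $\sem P$ for some program $P$.
\end{proposition}

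\begin{proof}
Let $M\colon A\to B$ be admissible. By cotupling we may assume $A=Q^{\otimes n}$. The matrix $(M,1_A-1_BM)\colon A\to B+I$ is admissible and total, and $M$ is its first component. Using $\mathsf{enc}$ and $\mathsf{dec}$, we may thus assume that $M$ is total and $B=Q^{\otimes k}$. The matrix $V$ of Lemma~\ref{lem:kraus} is then an isometry, and it suffices to program $\Ad\,V$.

Take $U,\iota,\iota',\lambda$ from Lemma~\ref{lem:corner}. Define two projections and two isometries by
\[
\pi=\iota\iota^*,\qquad \pi'=U^*\iota'\iota'^*U,\qquad
\alpha=\iota,\qquad \beta=U^*\iota'V .
\]
Since $V^*V=1$, they satisfy
\begin{equation}
\label{eq:plane}
\pi\alpha=\alpha,\qquad \pi\beta=\lambda\alpha,\qquad
\pi'\alpha=\lambda\beta,\qquad \pi'\beta=\beta,\qquad \alpha^*\beta=\lambda\cdot1 .
\end{equation}
The measurement $\{\pi,1-\pi\}$ is programmable. Indeed, apply the unitary $\pi\otimes1+(1-\pi)\otimes\sigma_x$, whose entries lie in $\mathbb{Z}[1/\sqrt2,i]$, with a fresh qubit as second factor, and then measure that qubit. The same holds for $\pi'$.

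Consider the program that applies $\Ad\,\alpha$ and then runs the following loop: measure $\{\pi',1-\pi'\}$; exit on the outcome $\pi'$; otherwise measure $\{\pi,1-\pi\}$ and repeat. By~\eqref{eq:plane}, the Kraus operator of every finite branch lies in the real plane spanned by $\alpha$ and $\beta$. On this plane $\pi$ and $\pi'$ act as the orthogonal projections onto two lines whose angle has cosine $\lambda$. Hence the Kraus operator of each terminating branch is a multiple of $\beta$. After each failed test, the next test succeeds with probability $2\lambda^2(1-\lambda^2)>0$. The program therefore terminates with probability one, and it denotes $\Ad\,\beta$. As $U\beta=\iota'V$, running $U$ and discarding the ancillas yields $\Ad\,V$.
\end{proof}

%=======================================
\section{Completeness and the initial model}
\label{sec:complete}
%=======================================

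We next show that the axioms force the value of every loop.

\begin{lemma}
\label{lem:loop}
Let $M=(E,G)\colon A\to B+A$ be admissible. One can compute a matrix $M^\dagger$ over $K$ with the following property. In every model in which $F(M)$ is an arrow of $\catC$, one has $F(M)^\dagger=F(M^\dagger)$.
\end{lemma}

\begin{proof}
The powers of the quantum operation $G$ are bounded. So the kernel and the image of $1-G$ are complementary, and the projection $\Pi$ onto the kernel along the image is the limit of the averages $\frac1n\sum_{j<n}G^j$. Both subspaces are defined over $K$, hence so is $\Pi$. The same argument applies to $G^\bullet$ and $\Pi^\bullet$. Therefore $\Pi$ is totally positive.

We have $G\Pi=\Pi$. Also $E\Pi=0$, since the partial sums of $\sum_nEG^n$ are bounded. The matrix $N=(1-G+\Pi)^{-1}(1-\Pi)$ satisfies $(1-G)N=1-\Pi$. Put $M^\dagger=EN$.

Now let $f=(e,g)=F(M)$ in a model. By Corollaries~\ref{cor:scaled} and~\ref{cor:loopfree}, $u=F(r\Pi)$ is an arrow of $\catC$ for some rational $r>0$. It satisfies $eu=0$ and $gu=u$. Rule (I2) gives $f^\dagger u=0$, so $f^\dagger F(\Pi)=0$. By~\eqref{eq:unfold} we have $f^\dagger(1-g)=e$. Hence
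\[
f^\dagger=f^\dagger F(1-\Pi)=f^\dagger(1-g)F(N)=F(EN).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:value}
For every program $P$, the matrix $\sem P$ is admissible and can be computed from $P$. The value of $P$ in any model is $F\sem P$.
\end{proposition}

\begin{proof}
We construct, by induction on $P$, a matrix $M$ over $K$ such that $P$ has the value $F(M)$ in every model. Such an $M$ is admissible and equals $\sem P$, since $M$ and $M^\bullet$ are the values of $P$ in $\catW$ and $\catW^\bullet$. Constants, composition, tensors and cotuples are handled as in Corollary~\ref{cor:loopfree}. For a trace, use the second equation of~\eqref{eq:unfold} and Lemma~\ref{lem:loop}. The lemma applies because the matrix of the body is admissible by induction.
\end{proof}

\begin{theorem}
\label{thm:complete}
For programs $P,P'\colon A\to B$, the equation $P=P'$ is derivable from the axioms of a model if and only if $\sem P=\sem{P'}$. This is decidable.
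\end{theorem}

\begin{proof}
A derivable equation holds in $\catW$. Conversely, if $\sem P=\sem{P'}$, then $P=P'$ holds in every model by Proposition~\ref{prop:value}. The same proposition lets us compute and compare the two matrices.
\end{proof}

Let $\catQ$ be the category of types and admissible matrices.

\begin{theorem}
\label{thm:initial}
The arrows of $\catQ$ are exactly the quantum operations denoted by programs, and $\catQ$ is the initial model. That is, for each model $\catC$ there is a unique functor $\catQ\to\catC$ that interprets the types and preserves all the structure. It is faithful unless the scalars $0$ and $1$ of $\catC$ coincide.
\end{theorem}

\begin{proof}
The first claim combines Propositions~\ref{prop:definable} and~\ref{prop:value}. Send $M$ to the pair $(M,M^\bullet)$ in $\catW\times\catW^\bullet$. The image is closed under all the operations of a model, including sums that exist in both factors, orthocomplements, and traces by Lemma~\ref{lem:loop}. Since the axioms are Horn clauses, $\catQ$ is a model.

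For $M=\sem P$, the signed arrow $F(M)$ is the value of $P$, so it lies in $\catC$. Thus $F$ restricts to a functor $\catQ\to\catC$. It preserves the structure by Proposition~\ref{prop:value}, noting that sums and orthocomplements are determined by the coproducts and the predicates $1_A$. It is unique because every arrow of $\catQ$ is denoted by a program. If $0\ne1$, then the field $K$ embeds into $\Lambda$, and $F$ is faithful.
\end{proof}

\begin{example}
The termination probabilities of programs $I\to I$ are the numbers $a+b\sqrt2$ with $a,b\in\mathbb{Q}$ such that both $a\pm b\sqrt2$ lie in $[0,1]$. So $1/3$ and $(2+\sqrt2)/4$ occur. The number $1/\sqrt2$ does not, although it lies in $K\cap[0,1]$.
\end{example}

%=======================================
\section{Programs with unknown procedures}
\label{sec:schemes}
%=======================================

General laws of programming contain variables for subprograms. To include them, fix \emph{register} symbols $R_1,\dots,R_k$ and put $R=R_1\otimes\dots\otimes R_k$. Fix also finitely many \emph{procedure} symbols
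\[
a\colon R_a\otimes A_a\to R_a\otimes B_a ,
\]
where $A_a,B_a$ are types and $R_a$ is the tensor product of a nonempty set of registers. For instance, $a\colon R_1\to R_1\otimes(I+I)$ is a test with unknown side effects. We let $a$ act on $R\otimes A_a$ by the identity on the other registers.

\begin{definition}
\emph{Schemes} $R\otimes A\to R\otimes B$ are built from procedure symbols, and from terms $R\otimes P$ with $P$ a program. The operations are composition, $+$, tensoring with the identity of a type, and traces over objects $R\otimes U$ with $U$ a type. An \emph{interpretation} in a model assigns arbitrary objects to the registers and arbitrary arrows to the procedure symbols. An equation between schemes is \emph{valid} in a model if it holds under all interpretations.
\end{definition}

For schemes we strengthen (I2) by allowing the invariant to be signed and to change.
\begin{itemize}
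\item[(I3)] Let $f=(e,g)\colon X\to Y+X$, and let $u\colon Z\to X$ and $v\colon Z\to Z$ be signed arrows. If $eu=0$ and $gu=uv$, then $f^\dagger u=0$.
\end{itemize}
Write $u=2^j(u_1-u_2)$ and $v=2^l(v_1-v_2)$, move negative terms across, and scale down. For each $l$, (I3) then becomes one Horn clause about arrows of $\catC$. The rule holds in $\catW$, because $eg^nu=euv^n=0$ for all $n$.

\begin{example}
Suppose that the types $A_a$ and $B_a$ contain no $Q$. Replacing every $\gT$ by $\gT^{-1}$ in a scheme $R\to R$ then gives an equivalent scheme. The states of the qubits in the two schemes are related by transposition. This map is not CP, but it is a signed arrow.
\end{example}

\begin{theorem}
\label{thm:schemes}
For an equation $P=P'$ between schemes, the following are equivalent, and they are decidable.
\begin{enumerate}
\item It is valid in $\catW$.
\item It holds in $\catW$ whenever all registers are finite-dimensional commutative algebras.
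\end{enumerate}
If there is only one register, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item It is derivable from the axioms of a model and \textup{(I3)}.
\end{enumerate}
\end{theorem}

The proof turns schemes into weighted automata. A \emph{call} is a scheme $a\otimes\id_D$ with $D$ a type. The following normal form is checked in Appendix~\ref{app:normal}.

\begin{lemma}
\label{lem:normal}
From a scheme $P\colon R\otimes A\to R\otimes B$ one can compute a program $c\colon A+U\to B+U'$ and a coproduct of calls $\beta\colon R\otimes U'\to R\otimes U$ such that, in every model,
\[
P=\Tr^{R\otimes U}\bigl((\id+\beta)(R\otimes c)\bigr).
\]
\end{lemma}

In $\catC^\pm$, each procedure $a$ is a matrix whose entries are signed arrows $R_a\to R_a$. Introduce one \emph{letter} for each entry of each procedure symbol, and list the letters as $x_1,\dots,x_m$. Apply Lemma~\ref{lem:normal} to the scheme $[P,P']$, and compose with the signed arrow $\kappa_1-\kappa_2$. By~\eqref{eq:unfold} and Proposition~\ref{prop:value}, we obtain in every model
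\begin{equation}
\label{eq:automaton}
P-P'=C+f^\dagger b,\qquad f=(E,g),\qquad
g=\sum_ix_iG_i,\qquad b=\sum_ix_iB_i .
\end{equation}
Here $f$ is an arrow of $\catC$. The matrices $C,E,G_i,B_i$ over $K$ are computable and do not depend on the model or the interpretation. We omit $F$ and $R\otimes(-)$ from the notation.

For a word $w$ in the letters, let $w_r$ be the subword of those letters that act on $R_r$. Let $\mathcal{M}$ be the monoid of all tuples $(w_1,\dots,w_k)$ that arise in this way. Two words with the same tuple differ only by exchanges of adjacent letters that act on disjoint registers. Indeed, let $x$ be the first letter of one word. In the other word, all letters before the first $x$ act on registers disjoint from those of $x$. We can move $x$ to the front and use induction.

Hence $\mathcal{M}$ is graded by length, and each interpretation assigns signed arrows $R\to R$ to the elements of the monoid algebra $K[\mathcal{M}]$. Define homogeneous matrices over $K[\mathcal{M}]$ by
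\[
s_0=C,\qquad s_{n+1}=Eg^nb .
\]

\begin{proof}[Proof of Theorem~\ref{thm:schemes}]
We compare each condition with the statement $(*)$ that all $s_n$ vanish.

\textbf{$(*)$ implies 1.} In $\catW$, equation~\eqref{eq:automaton} reads $P-P'=\sum_ns_n$. Clearly 1 implies 2.

\textbf{2 implies $(*)$.} Suppose that $s_d\ne0$. Let each register be the commutative algebra $\mathbb{C}^{\Omega}$, where $\Omega$ is the set of words of length at most $d$. A choice of Hermitian-preserving maps for the procedures is the same as a tuple $\xi$ of real matrices, one for each letter, acting on the registers of that letter. The value $s_d(\xi)$ is a polynomial in $\xi$.

This polynomial is not zero. To see it, let the letter $x$ act on each of its registers by sending the basis vector $w$ to $xw$, or to $0$ if that word is too long. Applied to the tuple of empty words, distinct elements of $\mathcal{M}$ of length $d$ give distinct basis vectors.

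The tuples for which all procedures have positive definite Choi matrices form a nonempty open cone. So $s_d(\xi)\ne0$ for some $\xi$ in that cone. For small $\varepsilon>0$, the tuple $\varepsilon\xi$ is an interpretation in $\catW$, and under it
\[
P-P'=\sum_n\varepsilon^ns_n(\xi).
\]
This is a nonzero convergent power series in $\varepsilon$. It is therefore nonzero for some small $\varepsilon$, and 2 fails.

\textbf{$(*)$ is decidable.} We use the argument of Harju and Karhum\"aki~\cite{HK}; see also~\cite{Varricchio}. The monoid $\mathcal{M}$ lies in a product of free groups. That group has a two-sided invariant total order, so $K[\mathcal{M}]$ embeds into a division ring $D$ by the Malcev--Neumann theorem~\cite{Neumann}. Let $g$ have size $N\times N$. The right $D$-span of the columns of $b,gb,\dots,g^{n}b$ in $D^N$ increases with $n$, and it is constant from the first step at which it fails to grow. So all columns of all $g^nb$ lie in the span of those with $n<N$. Hence $(*)$ holds as soon as $s_0=\dots=s_N=0$, which is a finite computation.

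\textbf{For one register, $(*)$ implies 3.} Now $\mathcal{M}$ is a free monoid. So $(*)$ says that $C=0$ and
\[
EG_{i_1}\cdots G_{i_n}B_j=0\qquad\text{for all $n\ge0$ and all indices.}
\]
As in the minimisation of weighted automata~\cite{Schutzenberger}, let $W$ be a matrix over $K$ whose columns form a basis for the span of the columns of all $G_{i_1}\cdots G_{i_n}B_j$. Then there are matrices $G_i',B_i'$ over $K$ with
\[
EW=0,\qquad G_iW=WG_i',\qquad B_i=WB_i' .
\]
In a model satisfying (I3), regard $W$ as a signed arrow $u$ from a finite coproduct of copies of $R$ to $R\otimes U$. Put $v=\sum_ix_iG_i'$ and $b'=\sum_ix_iB_i'$. Then $Eu=0$ and $gu=uv$, so $f^\dagger u=0$. Since $b=ub'$, equation~\eqref{eq:automaton} gives $P=P'$.

Finally, 3 implies 1 because $\catW$ satisfies (I3).
\end{proof}

%=======================================
\section{Qubits over real scalars}
\label{sec:real}
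%=======================================

The initial model contains only countably many operations. We now show that the same thirteen equations determine all the others when the scalars are real. No iteration is assumed in this section.

Let $\catC$ be a monoidal effectus whose scalars are $[0,1]$, with the usual sum and product. We say that $\catC$ is \emph{Archimedean} if a signed predicate $p$ on $X$ is positive whenever $p+\varepsilon1_X$ is positive for all $\varepsilon>0$. For example, $\catW$ is Archimedean.

\begin{theorem}
\label{thm:rigid}
Let $\catC$ be an Archimedean monoidal effectus with scalars $[0,1]$ and a qubit. Then, for all types $A$ and $B$, coordinates identify $\catC(A,B)$ with the set of all quantum operations from $A$ to $B$. The identification preserves composition, tensors and sums.
\end{theorem}

\begin{proof}
Here $\Lambda=\mathbb{R}$, so signed arrows between types are real matrices. Replacing $\gT$ by $\gT^5$ if necessary, which does not change the coordinates, we may assume $\theta=\sqrt2$. The positive signed arrows $A\to B$ form a convex cone. By Corollaries~\ref{cor:scaled} and~\ref{cor:loopfree}, it contains every totally positive matrix over $K$. These include the CP maps whose Choi matrices have entries in $\mathbb{Q}(i)$, so they are dense in the CP cone. By convexity, every interior point of the CP cone is positive.

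Let $p$ be a signed predicate on $A$. If $p$ is CP, then $p+\varepsilon1_A$ is an interior point, so $p$ is positive by the Archimedean property. If $p$ is positive, then it is nonnegative on a dense set of states, so it is CP.

Next let $B=Q^{\otimes k}$. The Bell state $\eta\colon I\to B\otimes B$ and the Bell predicate $\epsilon\colon B\otimes B\to I$ are totally positive. For $M\colon A\to B$, the signed predicate $p=\epsilon(M\otimes\id_B)$ satisfies the teleportation identity
\[
M=4^k(p\otimes\id_B)(\id_A\otimes\eta).
\]
So $M$ is positive if and only if $p$ is, and $M$ is CP if and only if $p$ is. Hence the positive signed arrows $A\to B$ are exactly the CP maps. The same follows for every type $B$ by means of $\mathsf{enc}$ and $\mathsf{dec}$.

By Lemma~\ref{lem:signed}.2, a CP map $M$ lies in $\catC$ precisely when $1_A-1_BM$ is positive, that is, when $M$ does not increase the trace.
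\end{proof}

%====================
\section{Conclusions}
%====================

Quantum computation with loops has a finite presentation over effectus theory. The partial form of an effectus is well suited to proving this, since it makes the sums available from which coordinates are built.

Three questions remain open. First, our programs have loops but no recursive procedures. Recursion produces termination probabilities outside $K$, and we have not proved completeness for it. Second, for several unknown registers we have a decision procedure, but we have not shown that (I3) suffices. Third, we do not know whether (I3) can be replaced by a rule that mentions only positive invariants.

\begin{thebibliography}{99}

\bibitem{BE}
S.~L. Bloom and Z.~\'Esik (1993): \emph{Iteration Theories}. Springer.

\bibitem{BRS}
A.~Bocharov, M.~Roetteler and K.~M. Svore (2015): \emph{Efficient synthesis of universal repeat-until-success quantum circuits}. Phys. Rev. Lett. 114, 080502.

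\bibitem{CJPV}
T.~Carette, E.~Jeandel, S.~Perdrix and R.~Vilmart (2019): \emph{Completeness of graphical languages for mixed states quantum mechanics}. In: ICALP 2019.

\bibitem{CW}
A.~M. Childs and N.~Wiebe (2012): \emph{Hamiltonian simulation using linear combinations of unitary operations}. Quantum Inf. Comput. 12, pp. 901--924.

\bibitem{Cho14}
K.~Cho (2014): \emph{Semantics for a quantum programming language by operator algebras}. In: QPL 2014, EPTCS 172, pp. 165--190.

\bibitem{Cho15}
K.~Cho (2015): \emph{Total and partial computation in categorical quantum foundations}. In: QPL 2015, EPTCS 195.

\bibitem{CJWW}
K.~Cho, B.~Jacobs, B.~Westerbaan and A.~Westerbaan (2015): \emph{An introduction to effectus theory}. arXiv:1512.05813.

\bibitem{CHMPV}
A.~Cl\'ement, N.~Heurtel, S.~Mansfield, S.~Perdrix and B.~Valiron (2023): \emph{A complete equational theory for quantum circuits}. In: LICS 2023.

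\bibitem{GS}
B.~Giles and P.~Selinger (2013): \emph{Exact synthesis of multiqubit Clifford+$T$ circuits}. Phys. Rev. A 87, 032332.

\bibitem{HK}
T.~Harju and J.~Karhum\"aki (1991): \emph{The equivalence problem of multitape finite automata}. Theoret. Comput. Sci. 78, pp. 347--355.

\bibitem{Hasegawa}
M.~Hasegawa (1997): \emph{Recursion from cyclic sharing: traced monoidal categories and models of cyclic lambda calculi}. In: TLCA 1997, LNCS 1210.

\bibitem{HS}
M.~Huot and S.~Staton (2019): \emph{Quantum channels as a categorical completion}. In: LICS 2019.

\bibitem{Jacobs}
B.~Jacobs (2015): \emph{New directions in categorical logic, for classical, probabilistic and quantum logic}. Log. Methods Comput. Sci. 11(3).

\bibitem{JM}
B.~Jacobs and J.~Mandemaker (2012): \emph{Coreflections in algebraic quantum logic}. Found. Phys. 42, pp. 932--958.

\bibitem{JPV}
E.~Jeandel, S.~Perdrix and R.~Vilmart (2018): \emph{A complete axiomatisation of the ZX-calculus for Clifford+$T$ quantum mechanics}. In: LICS 2018.

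\bibitem{JSV}
A.~Joyal, R.~Street and D.~Verity (1996): \emph{Traced monoidal categories}. Math. Proc. Cambridge Philos. Soc. 119, pp. 447--468.

\bibitem{Kozen}
D.~Kozen (1994): \emph{A completeness theorem for Kleene algebras and the algebra of regular events}. Inform. and Comput. 110, pp. 366--390.

\bibitem{LPP}
D.~C. Luckham, D.~M.~R. Park and M.~S. Paterson (1970): \emph{On formalised computer programs}. J. Comput. System Sci. 4, pp. 220--249.

\bibitem{MW}
C.~Marriott and J.~Watrous (2005): \emph{Quantum Arthur--Merlin games}. Comput. Complexity 14, pp. 122--152.

\bibitem{Neumann}
B.~H. Neumann (1949): \emph{On ordered division rings}. Trans. Amer. Math. Soc. 66, pp. 202--252.

\bibitem{PS}
A.~Paetznick and K.~M. Svore (2014): \emph{Repeat-until-success: non-deterministic decomposition of single-qubit unitaries}. Quantum Inf. Comput. 14, pp. 1277--1301.

\bibitem{PV}
E.~Palmgren and S.~J. Vickers (2007): \emph{Partial Horn logic and cartesian categories}. Ann. Pure Appl. Logic 145, pp. 314--353.

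\bibitem{PHOW}
T.~Peng, A.~W. Harrow, M.~Ozols and X.~Wu (2020): \emph{Simulating large quantum circuits on a small quantum computer}. Phys. Rev. Lett. 125, 150504.

\bibitem{PYW}
Y.~Peng, M.~Ying and X.~Wu (2022): \emph{Algebraic reasoning of quantum programs via non-idempotent Kleene algebra}. In: PLDI 2022.

\bibitem{RS}
W.~R\'o\.zowski and A.~Silva (2024): \emph{A completeness theorem for probabilistic regular expressions}. In: LICS 2024.

\bibitem{Schutzenberger}
M.~P. Sch\"utzenberger (1961): \emph{On the definition of a family of automata}. Inform. and Control 4, pp. 245--270.

\bibitem{Selinger}
P.~Selinger (2004): \emph{Towards a quantum programming language}. Math. Structures Comput. Sci. 14, pp. 527--586.

\bibitem{Staton}
S.~Staton (2015): \emph{Algebraic effects, linearity, and quantum programming languages}. In: POPL 2015.

\bibitem{Varricchio}
S.~Varricchio (1992): \emph{On the decidability of the equivalence problem for partially commutative rational power series}. Theoret. Comput. Sci. 99, pp. 291--299.

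\bibitem{WW}
B.~Westerbaan and J.~van de Wetering (2021): \emph{A computer scientist's reconstruction of quantum theory}. arXiv:2109.10707.

\bibitem{YZB}
M.~Ying, L.~Zhou and G.~Barthe (2024): \emph{Laws of quantum programming}. Preprint.

\end{thebibliography}

\appendix

%=======================================
\section{Construction of signed arrows}
\label{app:signed}
%=======================================

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
\textbf{1.} Write $f/2=\frac12\cdot f$. Halving is additive, and it is injective because $f/2\ovee f/2=f$. For parallel $f,g\colon X\to Y$, the predicates $1_Y(f/2)$ and $1_Y(g/2)$ are below $1_X/2$, so $f/2\perp g/2$.

Form the increasing union of the chain $\catC(X,Y)\to\catC(X,Y)\to\cdots$ of halving maps. Write $2^kf$ for the element $f$ of the $k$-th copy, and define
\[
2^kf+2^kg=2^{k+1}(f/2\ovee g/2).
\]
This is well defined and extends $\ovee$. Any finitely many elements are summable in a sufficiently late copy. So the union inherits associativity, commutativity and cancellation from $\catC(X,Y)$, and it embeds into its group of differences. We call this group $\catC^\pm(X,Y)$.

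Composition and $\otimes$ are additive in each argument and commute with halving. They therefore extend to $\catC^\pm$, together with their laws. The equations $\pproj_i\kappa_j=\delta_{ij}$ and $\kappa_1\pproj_1+\kappa_2\pproj_2=\id$ show that coproducts become biproducts.

\textbf{2.} If $x$ lies in $\catC$, then $1_X-1_Yx=(1_Yx)^\bot$ is positive. Conversely, suppose that $x=2^kf$ and $1_X-1_Yx=2^kp$. After increasing $k$ we may assume $1_Yf\perp p$. Then $1_Yf\ovee p=2^{-k}\cdot1_X$ in $\catC$. The sum of $2^k$ copies of $2^{-k}\cdot1_X$ exists. Hence so does the sum of $2^k$ copies of $1_Yf$, and so does the sum of $2^k$ copies of $f$. The last sum is $x$.
\end{proof}

%=======================================
\section{Normal forms of schemes}
\label{app:normal}
%=======================================

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Write $\langle c,\beta\rangle$ for $\Tr^{R\otimes U}((\id+\beta)(R\otimes c))$. We use induction on the scheme and suppress permutations of summands. The names of the trace axioms are those of~\cite{JSV}.
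\begin{itemize}
\item
For $R\otimes P$, take $c=P$ and $U=U'=0$, and use vanishing.
\item
For a procedure $a$, let $c\colon A_a+B_a\to B_a+A_a$ be the symmetry. Then $a=\langle c,a\rangle$ by naturality and yanking.
\item
By superposing and vanishing,
$\langle c_1,\beta_1\rangle+\langle c_2,\beta_2\rangle=\langle c_1+c_2,\beta_1+\beta_2\rangle$.
\item
Let $c_1\colon A+U_1\to B+U_1'$ and $c_2\colon B+U_2\to D+U_2'$. The same axioms and naturality give
\[
\langle c_2,\beta_2\rangle\langle c_1,\beta_1\rangle
=\bigl\langle(c_2+\id_{U_1'})(c_1+\id_{U_2}),\ \beta_1+\beta_2\bigr\rangle .
\]
\item
By (I1), $\langle c,\beta\rangle\otimes\id_D=\langle c\otimes\id_D,\beta\otimes\id_D\rangle$. By distributivity, $\beta\otimes\id_D$ is again a coproduct of calls.
\item
Let $c\colon A+V+U\to B+V+U'$. Exchange the two traces, move $\beta$ out of the inner one by naturality, and apply (I1). This gives
$\Tr^{R\otimes V}\langle c,\beta\rangle=\langle\Tr^V(c),\beta\rangle$.
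\end{itemize}
Each step is effective and does not depend on the model.
\end{proof}

\end{document}
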